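\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Transfer maps as wall-crossings for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

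\subjclass[2020]{Primary 14M15; Secondary 05E10, 14M25, 52B20}
\keywords{flag variety, marked chain-order polytope, transfer map,
Newton--Okounkov body, adapted basis, polyptych lattice}

\begin{abstract}
We prove that the transfer maps for the Gelfand--Tsetlin poset of type $A$ are
wall-crossing maps between Newton--Okounkov bodies of the flag variety. In
particular, one explicit determinantal basis of each irreducible representation
is parametrized both by the Gelfand--Tsetlin polytope and by the FFLV polytope,
and the two parametrizations differ by the Ardila--Bliem--Salazar bijection. We
determine which points of the Fujita--Higashitani polyptych lattice give
valuations through this basis, and we degenerate the basis to their convex
adapted basis. We also prove that the flag variety of $SL_{n+1}$ realizes all
charts simultaneously if and only if $n\leq 2$.
\end{abstract}
\maketitle
\tableofcontents

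\section{Introduction}

The Gelfand--Tsetlin polytope and the FFLV
(Feigin--Fourier--Littelmann--Vinberg) polytope both parametrize bases of an
irreducible representation of $SL_{n+1}$. Ardila--Bliem--Salazar \cite{ABS}
matched their lattice points by a version of Stanley's transfer map \cite{Sta}.
The two polytopes are the extreme members of the family of marked chain-order
polytopes $\Delta_{\cC}(\lambda)$ of \cite{FF,FFLP}, and each member is the image
of the Gelfand--Tsetlin polytope under a transfer map $\phi_{\cC}$. After the FFLV
case was treated in \cite{FeFL,Kir}, Fujita \cite{Fuj} showed that every
$\Delta_{\cC}(\lambda)$ is a Newton--Okounkov body of the flag variety, and Makhlin
\cite{Mak} gave corresponding Gr\"obner degenerations and standard monomial
bases. These results concern one polytope at a time. They give geometric meaning
to the polytopes, but not to the maps between them.

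For Newton--Okounkov bodies coming from cluster structures, the maps do have such
a meaning. One basis is adapted to all the valuations, and tropicalized mutations
describe how its parametrization changes \cite{GHKK,FO}. This phenomenon underlies
the wall-crossing theory of Escobar--Harada \cite{EH} and the polyptych lattices
of Escobar--Harada--Manon \cite{EHM}. Fujita--Higashitani wrote transfer maps as
compositions of combinatorial mutations \cite{FH1}; a different sequence of
mutations for Grassmannians appears in \cite{CHM}. In \cite{FH2} they assembled
the transfer maps into a polyptych lattice $\cM$, and constructed a projective
variety on which all of them are changes of parametrization of one basis. That
variety has a polynomial Cox ring, so it is not the flag variety when $n\geq2$.
Thus the following question remains.
\begin{quote}
\emph{Do the transfer maps come from the flag variety itself? If so, do they all
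come from a single basis?}
\end{quote}
We answer both parts in type $A$.

Let $\Fl$ be the variety of complete flags in an $(n+1)$-dimensional vector space
over an arbitrary field $\Bbbk$, and let
$R=\bigoplus_\lambda H^0(\Fl,\cL_\lambda)$ be its Cox ring. Write $\Pi^\circ$ for
the set of unmarked elements of the Gelfand--Tsetlin poset. Its subsets are called
\emph{charts}. We say that $\Fl$ \emph{realizes} a family of charts if there are
a basis $\{\theta_x\}$ of $R$, indexed by Gelfand--Tsetlin patterns, and
valuations $\nu_{\cC}$, trivial on $\Bbbk$, such that
\[
\nu_{\cC}(\theta_x)=\phi_{\cC}(x)
\]
for every pattern $x$ and every $\cC$ in the family (Definition \ref{d:realize}).
Then $\Delta_{\cC}(\lambda)$ is the Newton--Okounkov body of $\nu_{\cC}$, and
$\phi_{\cC'}\circ\phi_{\cC}^{-1}$ is the wall-crossing bijection intrinsically
attached to the pair $\nu_{\cC},\nu_{\cC'}$.

\begin{thm}[{see Theorem \ref{t:main}}]\label{t:1}
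For any $\cC\subseteq\cC'\subseteq\Pi^\circ$, the flag variety realizes the family
\[
\{\cC\cup(\cC'\cap I)\mid I\text{ is an order ideal of }\Pi^\circ\}.
\]
The basis consists of products of explicit determinants defined over $\Z$.
\end{thm}

Hence every transfer map, and every mutation of $\cM$ between nested charts, is a
wall-crossing for $\Fl$. For $\cC=\emptyset$ and $\cC'=\Pi^\circ$, one basis serves
the Gelfand--Tsetlin polytope, the FFLV polytope, and all the intermediate
polytopes of Fang--Fourier \cite{FF}. For $\cC=\cC'$ we recover the fact that each
$\Delta_{\cC}(\lambda)$ is a Newton--Okounkov body.

The second part of the question has a negative answer, whatever basis and
valuations are used.

\begin{thm}[{see Theorem \ref{t:obstruction} and Corollary \ref{c:all}}]\label{t:2}
The flag variety realizes the family of all charts if and only if $n\leq2$. For
$n\geq3$ there are already four charts which it does not realize together.
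\end{thm}

We next measure how much of $\cM$ the flag variety does carry. The real points of
$\cM$ are piecewise-linear functions $\varphi_\omega$ indexed by
$\omega\in\R^{\Pi^\circ}$ (Lemma \ref{l:points}). If $p\in\Pi^\circ$ covers two
elements $p',p''$, let $p^\downarrow$ be the element covered by both. Put
$[t]_+=\max\{t,0\}$, and put $\omega_q=0$ for marked $q$. Our basis for
$(\cC,\cC')=(\emptyset,\Pi^\circ)$ has a parameter $\varepsilon\in\Bbbk^\times$,
which can be taken to be $1$ in Theorem \ref{t:1}.

\begin{thm}[{see Theorems \ref{t:points} and \ref{t:family}}]\label{t:3}
This basis has the following properties.
\begin{enumerate}
\item Let $\val\colon\Bbbk^\times\to\Z$ be a possibly trivial valuation. The map
$\sum_x k_x\theta_x\mapsto\min_x(\val k_x+\varphi_\omega(x))$ is a valuation on
$R$ if and only if
\[
\val\varepsilon+\omega_{p^\downarrow}+[-\omega_p]_+
\geq[\omega_{p'}]_++[\omega_{p''}]_+
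\]
for every $p\in\Pi^\circ$ covering two elements.
\item As $\varepsilon\to0$, the flag variety with this basis degenerates flatly to
the variety of \cite{FH2} with its convex adapted basis. The latter variety is
the toric variety of the Gelfand--Tsetlin polytope.
\end{enumerate}
\end{thm}

When $\val\varepsilon>0$, the region in (1) is a neighborhood of the origin and so
meets the cone of every chart. The obstruction of Theorem \ref{t:2} therefore
disappears for valuations which are nontrivial on the ground field. We do not
classify all realizable families, and we do not treat type $C$, which is also
studied in \cite{FH2}.

Section 2 fixes notation. In Section 3 we construct the bases and prove Theorem
\ref{t:1}. Section 4 compares them with the polyptych lattice and proves Theorem
\ref{t:3}. Theorem \ref{t:2} is proved in Section 5 by deformation theory.

\section{Basic definitions on transfer maps and wall-crossings}

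\subsection{Marked chain-order polytopes}

We use the following coordinates on the Gelfand--Tsetlin poset of type $A_n$:
\[
\Pi=\{(i,j)\in\Z_{>0}^2\mid i+j\leq n+2\},\qquad
(i,j)\preceq(i',j')\iff i\leq i'\text{ and }j\geq j'.
\]
We call $i$ the \emph{row} of $(i,j)$. The elements with $i+j=n+2$ are
\emph{marked}, and $\Pi^\circ$ is the set of the others. The rank function is
$r(i,j)=n+i-j$. An unmarked element $(i,j)$ is $q_{n+i-j,j}$ in the notation of
\cite[Section 5]{FH2}. An unmarked element of the first row covers one element.
For $p=(i,j)\in\Pi^\circ$ with $i\geq2$, set
\[
p'=(i,j+1),\qquad p''=(i-1,j),\qquad p^\downarrow=(i-1,j+1).
\]
Then $p$ covers exactly $p'$ and $p''$, and both cover $p^\downarrow$. Of these
elements only $p'$ can be marked.

A \emph{pattern} is an order-preserving map $x\colon\Pi\to\Z$ with $x_{1,n+1}=0$.
Its \emph{marking} $\lambda(x)$ is given by $\lambda_i(x)=x_{i,n+2-i}$ for
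$1\leq i\leq n+1$. Let $\Gamma$ be the semigroup of patterns, and $\Gamma_\lambda$
the set of those with marking $\lambda$. For $x\in\R^\Pi$, $p\in\Pi^\circ$ and
$\cC\subseteq\Pi^\circ$, define
\[
\psi_p(x)=x_p-\max\{x_q\mid p\text{ covers }q\},\qquad
\phi_{\cC}(x)_p=
\begin{cases}\psi_p(x)&\text{if }p\in\cC,\\ x_p&\text{if }p\notin\cC.\end{cases}
\]
The map $\phi_{\cC}\colon\R^\Pi\to\R^{\Pi^\circ}$ is the \emph{transfer map}. By
\cite[Theorem 2.1, Proposition 2.4, Corollary 2.5]{FFLP}, it sends the
Gelfand--Tsetlin polytope with marking $\lambda$ bijectively onto an integral
polytope $\Delta_{\cC}(\lambda)$, the \emph{marked chain-order polytope}, and it
sends $\Gamma_\lambda$ onto the set of lattice points of $\Delta_{\cC}(\lambda)$.
The FFLV polytope is $\Delta_{\Pi^\circ}(\lambda)$.

A \emph{column} of height $m$, where $1\leq m\leq n$, is an integer sequence
$a=(a_1,\ldots,a_m)$ with $0\leq a_1\leq\cdots\leq a_m\leq n+1-m$. Put $a_0=0$.
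Let $x^a$ be the pattern with $x^a_{i,j}=1$ if $i>m$ or $j\leq a_i$, and
$x^a_{i,j}=0$ otherwise. These are all the nonzero patterns with values in
$\{0,1\}$, and
\begin{equation}\label{eq:corner}
\psi_p(x^a)=
\begin{cases}
1&\text{if }p=(i,a_i)\text{ with }i\leq m\text{ and }a_i>a_{i-1},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Every pattern $x$ is uniquely a sum of patterns $x^a$ with nested supports, namely
the sets $\{p\mid x_p\geq h\}$ for $1\leq h\leq\lambda_{n+1}(x)$. We call this the
\emph{standard decomposition}. All $\psi_p$, and hence all $\phi_{\cC}$, are
additive along it.

\subsection{Realizations by flag varieties}

Let $V$ be a $\Bbbk$-vector space of dimension $n+1$, and let $\Fl$ be the variety
of flags $V_1\subset\cdots\subset V_n\subset V$. Set $\cL_m=\det V_m^*$ and
$\cL_\lambda=\bigotimes_m\cL_m^{\lambda_{m+1}-\lambda_m}$. Write
$R_\lambda=H^0(\Fl,\cL_\lambda)$ and $R=\bigoplus_\lambda R_\lambda$. In every
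characteristic $\dim R_\lambda$ is given by Weyl's formula
\cite[II.4.5, II.5.11]{Jan}, so that
\begin{equation}\label{eq:dim}
\dim R_\lambda=|\Gamma_\lambda|.
\end{equation}
Fix a total group order on $\Z^{\Pi^\circ}$ and a valuation
$\nu\colon\Bbbk(\Fl)^\times\to\Z^{\Pi^\circ}$ trivial on $\Bbbk$. Rational
trivializations of $\cL_1,\ldots,\cL_n$ allow us to evaluate $\nu$ on nonzero
homogeneous elements of $R$. We regard the order and the trivializations as part
of the data of $\nu$.

\begin{defi}\label{d:realize}
The flag variety \emph{realizes} a family $\mathcal F$ of charts if there exist a
basis $\{\beta_x\in R_{\lambda(x)}\}_{x\in\Gamma}$ of $R$ and valuations
$\nu_{\cC}$ as above, for $\cC\in\mathcal F$, such that
$\nu_{\cC}(\beta_x)=\phi_{\cC}(x)$ for all $x\in\Gamma$ and $\cC\in\mathcal F$.
\end{defi}

In this situation the basis elements of $R_\lambda$ have distinct values, so
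$\nu_{\cC}(R_\lambda\setminus\{0\})$ is the set of lattice points of
$\Delta_{\cC}(\lambda)$. Thus $\Delta_{\cC}(\lambda)$ is the Newton--Okounkov body
of $\cL_\lambda$, and the value semigroup is finitely generated and saturated. For
ample $\cL_\lambda$ and algebraically closed $\Bbbk$, Anderson's construction
\cite{And} degenerates $\Fl$ to the toric variety of $\Delta_{\cC}(\lambda)$.

Moreover, the dimension of
$\{f\in R_\lambda\mid\nu_{\cC}(f)\geq v,\ \nu_{\cC'}(f)\geq v'\}$ is the number of
basis elements in this space. These dimensions determine the bijection
$\nu_{\cC}(\beta_x)\mapsto\nu_{\cC'}(\beta_x)$, which therefore depends only on
the two valuations. We call it their \emph{wall-crossing}. It is the
Jordan--H\"older bijection of Berenstein--Grigoriev \cite{BG}; compare the
algebraic wall-crossing of \cite{EH}. For a realization it equals
$\phi_{\cC'}\circ\phi_{\cC}^{-1}$.

\section{Construction of common adapted bases}

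Throughout this section we fix $\cC\subseteq\cC'\subseteq\Pi^\circ$ and
$\varepsilon\in\Bbbk^\times$.

\subsection{Determinants associated with nested charts}

Choose a basis $z_1,\ldots,z_{n+1}$ of $V^*$. We define linear forms
$f_{i,j},g_{i,j},h_{i,j}\in V^*$ by descending induction on $i=n+1,\ldots,1$.
Suppose that $h_{i,j}$ is known for $1\leq j\leq n+1-i$; this is vacuous for
$i=n+1$. Put $g_{i,0}=z_i$, and for $j=1,\ldots,n+1-i$ put
\begin{equation}\label{eq:rules}
(f_{i,j},\,g_{i,j})=
\begin{cases}
(h_{i,j},\ g_{i,j-1})&\text{if }(i,j)\in\cC,\\
(g_{i,j-1},\ h_{i,j})&\text{if }(i,j)\notin\cC',\\
(g_{i,j-1},\ g_{i,j-1}+h_{i,j})&\text{if }(i,j)\in\cC'\setminus\cC.
\end{cases}
\end{equation}
Finally, put $f_{i,n+2-i}=g_{i,n+1-i}$ and
\[
h_{i-1,j}=\varepsilon^{-j}f_{i,j}\qquad(1\leq j\leq n+2-i).
\]
The first two rules in \eqref{eq:rules} only permute linear forms. They are the
two tiles of a pipe dream, as in Makhlin's treatment of a single chart
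\cite{Mak}. The third rule will serve both sides of a wall.

All the rules are invertible over $\Z$. Hence
$z_1,\ldots,z_i,h_{i,1},\ldots,h_{i,n+1-i}$ is a basis of $V^*$ for each $i$, with
transition matrix invertible over $\Z[\varepsilon^{\pm1}]$. A flag in the big cell
is uniquely of the form $V_m=\langle v_1,\ldots,v_m\rangle$ with $z_i(v_i)=1$ and
$z_l(v_i)=0$ for $l<i$. The functions
\[
y_{i,j}=h_{i,j}(v_i)\qquad((i,j)\in\Pi^\circ)
\]
are therefore affine coordinates on the big cell. We also write
$S_{i,j}=g_{i,j}(v_i)$, so that $S_{i,0}=1$. Trivializing $\cL_m$ by
$z_1\wedge\cdots\wedge z_m$, we regard each $R_\lambda$ as a subspace of the
polynomial ring $\Bbbk[y]$.

\begin{defi}
For a column $a$ of height $m$, let $\xi_l=h_{l,a_l}$ if $a_l>a_{l-1}$, and
$\xi_l=g_{l,a_l}$ if $a_l=a_{l-1}$. Set
\[
\theta_a=\xi_1\wedge\cdots\wedge\xi_m=\det(\xi_l(v_i))_{1\leq i,l\leq m}
\in H^0(\Fl,\cL_m),\qquad b_a=\prod_{l=1}^m\xi_l(v_l)\in\Bbbk[y].
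\]
For a pattern with standard decomposition $x=\sum_a x^a$, set
$\theta_x=\prod_a\theta_a\in R_{\lambda(x)}$ and $b_x=\prod_a b_a$.
\end{defi}

\begin{ex}
Let $\cC=\emptyset$ and $\cC'=\Pi^\circ$. For $n=2$ we obtain
\begin{gather*}
\theta_{(0)}=1,\quad\theta_{(1)}=y_{1,1},\quad\theta_{(2)}=y_{1,2},\\
\theta_{(0,0)}=1,\quad\theta_{(0,1)}=y_{2,1},\quad
\theta_{(1,1)}=y_{1,1}(1+y_{2,1})-\varepsilon y_{1,2}.
\end{gather*}
The last polynomial will have leading term $y_{1,1}y_{2,1}$ in the
Gelfand--Tsetlin chart and $y_{1,1}$ in the FFLV chart. For general $n$ and
$\varepsilon=1$ we have $h_{i,j}=h_{i-1,j+1}-h_{i-1,j}$, so $\theta_a$ is a
determinant of iterated finite differences. Determinants of this shape are
familiar from the exclusion process \cite{Sch} and from dual Grothendieck
polynomials \cite{Yel}.
\end{ex}

\subsection{Leading terms}

Let $\val\colon\Bbbk^\times\to\Z$ be a possibly trivial valuation, and put
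$w=\val\varepsilon$. For $\omega\in\R^{\Pi^\circ}$, set
$\cD(\omega)=\cC\cup\{p\in\cC'\setminus\cC\mid\omega_p>0\}$ and
\[
c_p=\begin{cases}\omega_p&\text{if }p\in\cD(\omega),\\0&\text{otherwise,}\end{cases}
\qquad s_p=\omega_p-c_p,\qquad
d_p=\begin{cases}\omega_p&\text{if }p\in\cC,\\0&\text{otherwise.}\end{cases}
\]
For marked $p$, let $c_p=d_p=0$. Note that $c_p-d_p\geq0$ for all $p$. Write
$\sigma_{i,j}=s_{i,1}+\cdots+s_{i,j}$. We extend $\val$ to the monomial valuation
on $\Bbbk(y)$ given by
\[
\val y_{i,j}=\sigma_{i,j-1}+\omega_{i,j}=\sigma_{i,j}+c_{i,j};
\]
the value of a polynomial is the minimum of the values of its terms. Since
$S_{i,j-1}$ does not involve $y_{i,j}$, the rules \eqref{eq:rules} give
\[
\val S_{i,j}=\sigma_{i,j},\qquad \val f_{i,j}(v_i)=\sigma_{i,j-1}+d_{i,j}.
\]
By \eqref{eq:corner} and additivity along standard decompositions,
\begin{equation}\label{eq:valb}
\val b_x=\langle\omega,\phi_{\cD(\omega)}(x)\rangle
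-\sum_{(i,j)\in\Pi^\circ}s_{i,j}\lambda_i(x).
\end{equation}
The following estimate is the main step of the construction.

\begin{prop}\label{p:leading}
Suppose that every $p\in\Pi^\circ$ outside the first row satisfies
\begin{equation}\label{eq:diamond}
w+\omega_{p^\downarrow}+d_p-s_p>c_{p'}+c_{p''}.
\end{equation}
Then $\val(\theta_x-b_x)>\val b_x$ for every pattern $x$.
\end{prop}

\begin{proof}
It suffices to treat a column $a$, of height $m$ say. For $2\leq l\leq n$ and
$1\leq j\leq n+2-l$, put
\[
\gamma_{l,j}=\val f_{l,j}(v_{l-1})-\val f_{l,j}(v_l)
=jw+\val y_{l-1,j}-\sigma_{l,j-1}-d_{l,j}.
\]
For $p=(l,j)$ we have
$\val y_{l-1,j+1}-\val y_{l-1,j}=\omega_{p^\downarrow}-c_{p''}$. Hence
\eqref{eq:diamond} says that
\begin{equation}\label{eq:gap}
\gamma_{l,j}-\gamma_{l,j-1}>c_{l,j}-d_{l,j}\geq0\qquad(2\leq j\leq n+2-l).
\end{equation}

Let $t$ be the number of zero entries of $a$. For $l\leq t$ we have $\xi_l=z_l$,
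so the first $t$ rows and columns of the determinant may be deleted. For
$t<l\leq m$, set
\[
U_l=\sum_{t<k<l}\gamma_{k+1,a_k}.
\]
We will prove that, for $t<i,l\leq m$,
\begin{equation}\label{eq:entry}
\val\xi_l(v_i)-\val\xi_l(v_l)\geq U_l-U_i,
\quad\text{with strict inequality if }i<l.
\end{equation}
The right-hand sides sum to zero along any permutation, and a nonidentity
permutation uses an entry with $i<l$. Thus \eqref{eq:entry} implies the
proposition.

Fix $i$. For a linear form $\xi$ among $f_{l,j},g_{l,j},h_{l,j}$, write
$\delta_l(\xi)=\val\xi(v_i)-\val\xi(v_l)\in\R\cup\{\infty\}$. Then
\begin{align}
\delta_l(f_{l,j})&=\delta_{l-1}(h_{l-1,j})+\gamma_{l,j},\label{eq:shift}\\
\min\{\delta_l(f_{l,j}),\delta_l(g_{l,j})\}
&\geq\min\{\delta_l(g_{l,j-1}),\delta_l(h_{l,j})\},\label{eq:forward}\\
\min\{\delta_l(g_{l,j-1}),\delta_l(h_{l,j})\}
&\geq\min\{\delta_l(f_{l,j}),\delta_l(g_{l,j})\}-(c_{l,j}-d_{l,j}).
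\label{eq:backward}
\end{align}
Indeed, \eqref{eq:shift} holds because the two forms are proportional. The
inequalities are clear for the first two rules of \eqref{eq:rules}. For the third
rule, \eqref{eq:forward} follows from
$\sigma_{l,j}=\min\{\sigma_{l,j-1},\val y_{l,j}\}$. Likewise
\eqref{eq:backward} follows from $h_{l,j}=g_{l,j}-f_{l,j}$, together with
$\sigma_{l,j-1}\geq\sigma_{l,j}=\val y_{l,j}-c_{l,j}$.

\emph{The case $l\leq i$.} We show by descending induction on $l$ that
$\delta_l\geq U_l-U_i$ on all $f_{l,j},g_{l,j},h_{l,j}$ with $j\leq a_l$. For
$l=i$ both sides vanish. Let $t<l<i$ and $1\leq j\leq a_l$. Since
$a_l\leq a_{l+1}$, the induction hypothesis, \eqref{eq:shift} and \eqref{eq:gap}
give
\[
\delta_l(h_{l,j})=\delta_{l+1}(f_{l+1,j})-\gamma_{l+1,j}
\geq U_{l+1}-U_i-\gamma_{l+1,a_l}=U_l-U_i.
\]
Also $\delta_l(g_{l,0})=\infty$, because $z_l(v_i)=0$. Applying
\eqref{eq:forward} for $j=1,\ldots,a_l$ completes the induction step.

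\emph{The case $l>i$.} We show by ascending induction on $l$ that
$\delta_l>U_l-U_i$ on $g_{l,a_{l-1}}$ and on all $h_{l,j}$ with $j>a_{l-1}$. One
of these forms is $\xi_l$. Put $\mu=U_{l-1}-U_i$. For $j>a_{l-1}$ we have
$\delta_{l-1}(h_{l-1,j})\geq\mu$. This is trivial if $l-1=i$, and otherwise it
follows from the induction hypothesis and $a_{l-1}\geq a_{l-2}$. Thus
\[
\delta_l(f_{l,j})\geq\mu+\gamma_{l,j}\qquad(a_{l-1}<j\leq n+2-l).
\]
Since $g_{l,n+1-l}=f_{l,n+2-l}$ and $a_{l-1}\leq n+1-l$, the inequality
\begin{equation}\label{eq:carry}
\delta_l(g_{l,j})>\mu+\gamma_{l,j}
\end{equation}
holds for $j=n+1-l$. If it holds for some $j>a_{l-1}$, then \eqref{eq:backward}
and \eqref{eq:gap} give
\[
\min\{\delta_l(g_{l,j-1}),\delta_l(h_{l,j})\}
\geq\mu+\gamma_{l,j}-(c_{l,j}-d_{l,j})>\mu+\gamma_{l,j-1}.
\]
So \eqref{eq:carry} descends to $j=a_{l-1}$. All the forms in question then
satisfy $\delta_l>\mu+\gamma_{l,a_{l-1}}=U_l-U_i$. This proves \eqref{eq:entry}.
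\end{proof}

\subsection{Newton--Okounkov bodies and wall-crossings}

\begin{thm}\label{t:main}
The elements $\theta_x$, $x\in\Gamma$, form a basis of $R$. For each order ideal
$I\subseteq\Pi^\circ$ there is a valuation $\nu_I$, monomial in the coordinates
$y_{i,j}$, such that
\[
\nu_I(\theta_x)=\phi_{\cC\cup(\cC'\cap I)}(x)\qquad(x\in\Gamma).
\]
\end{thm}

\begin{proof}
Give $\Bbbk$ the trivial valuation, and define
\[
\omega_p=
\begin{cases}
4^{-r(p)}&\text{if }p\in I,\\
4^{r(p)}&\text{if }p\notin I\text{ and }p\in\cC,\\
-4^{r(p)}&\text{if }p\notin I\text{ and }p\notin\cC.
\end{cases}
\]
Then $\cD(\omega)=\cC\cup(\cC'\cap I)$. We check \eqref{eq:diamond}. If
$p\notin I$, then $d_p-s_p=4^{r(p)}$, whereas each of
$\omega_{p^\downarrow},c_{p'},c_{p''}$ has absolute value at most $4^{r(p)-1}$.
If $p\in I$, then $I$ contains every unmarked element below $p$. In this case
$\omega_{p^\downarrow}=4^{2-r(p)}$, whereas each of $d_p-s_p,c_{p'},c_{p''}$ has
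absolute value at most $4^{1-r(p)}$. So \eqref{eq:diamond} holds in both cases.

After a small perturbation, the $\omega_p$ are linearly independent over
$\mathbb Q$, while $\cD(\omega)$ and \eqref{eq:diamond} are unchanged. Since
$\omega_{i,j}=\val(y_{i,j}/S_{i,j-1})$, the value group of $\Bbbk(y)$ is
$\bigoplus_p\Z\omega_p\simeq\Z^{\Pi^\circ}$. Let $\nu_I$ be $\val$ under this
identification. By Proposition \ref{p:leading} and \eqref{eq:valb}, the difference
$\nu_I(\theta_x)-\phi_{\cD(\omega)}(x)$ is an integral linear function of
$\lambda(x)$. A change of the rational trivializations of the $\cL_m$ removes it.

The elements $\theta_x$ with $x\in\Gamma_\lambda$ now have distinct values, so
they are linearly independent. By \eqref{eq:dim} they form a basis of
$R_\lambda$.
\end{proof}

\section{Relation with polyptych lattices}

In this section the basis $\{\theta_x\}$ is the one attached to the pair
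$(\emptyset,\Pi^\circ)$, and $\cC$ denotes an arbitrary chart. Thus
$c_p=[\omega_p]_+$, $s_p=-[-\omega_p]_+$ and $d_p=0$.

\subsection{Spaces of points}

The polyptych lattice $\cM$ of \cite{FH2} is the set of $x\in\Z^\Pi$ vanishing on
the marked elements, equipped with the bijections
$\phi_{\cC}\colon\cM\to\Z^{\Pi^\circ}$. For $x,x'\in\Z^\Pi$, let $x+_{\cC}x'$ be
the element with the same marked coordinates as $x+x'$ and with transfer
$\phi_{\cC}(x)+\phi_{\cC}(x')$. Following \cite{EHM}, a \emph{real point} of $\cM$
is a positively homogeneous function $\varphi\colon\cM\to\R$ such that
\[
\varphi(x)+\varphi(x')=\min_{\cC}\varphi(x+_{\cC}x').
\]
The real points form a set $\Sp_\R(\cM)$, and those linear in the chart $\cC$ form
a cone $\Sp_\R(\cM,\cC)$. For $\omega\in\R^{\Pi^\circ}$ and $x\in\Z^\Pi$, define
\[
\varphi_\omega(x)=\sum_{p\in\Pi^\circ}\bigl(c_p\psi_p(x)+s_px_p\bigr)
=\langle\omega,\phi_{\cD(\omega)}(x)\rangle.
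\]
In \cite{FH2}, patterns are moved into $\cM$ by subtracting a pattern $\mathbf u$
whose entries depend only on the rank. This merely shifts $\varphi_\omega$,
because $\psi_p(x)=\psi_p(x-\mathbf u)+\psi_p(\mathbf u)$.

Let $\be_q$ denote a unit vector. For $q=(i,j)\in\Pi^\circ$, put $q^+=(i+1,j)$
and $q^-=(i-1,j-1)$, and define $\hat\be_q=\be_q+\hat\be_{q^-}$, where
$\hat\be_{q^-}=0$ if $q^-\notin\Pi$. The vectors $\hat\be_q$ form a basis of
$\Z^{\Pi^\circ}$, and
\begin{equation}\label{eq:bend}
(\hat\be_q)_{p''}-(\hat\be_q)_{p'}=
\begin{cases}1&\text{if }p=q^+,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, all $\psi_p$ are linear on each orthant of this basis.

\begin{lem}\label{l:points}
The map $\omega\mapsto\varphi_\omega$ is a bijection
$\R^{\Pi^\circ}\to\Sp_\R(\cM)$. The cone $\Sp_\R(\cM,\cC)$ is given by
$\omega_p\geq0$ for $p\in\cC$ and $\omega_p\leq0$ for $p\notin\cC$, where $p$ runs
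over the elements outside the first row.
\end{lem}

\begin{proof}
In any chart, induction on the rank shows that each $x_p$ is convex. Each $\psi_p$
is a coordinate, or a coordinate minus a convex function. Hence $\varphi_\omega$
is concave in every chart and linear in the chart $\cD(\omega)$, so it is a point.

By \cite[Proposition 5.2]{FH2}, a point $\varphi$ is determined by its values on
the vectors $\pm\hat\be_q$. These satisfy
\[
\varphi(-\hat\be_q)+\varphi(\hat\be_{q^-})=\varphi(-\be_q),\qquad
\varphi(\hat\be_q)+\varphi(-\hat\be_q)=\min\{0,\varphi(-\be_{q^+})\},
\]
where the last expression is $0$ if $q^+$ is marked. Thus $\varphi$ is determined
by the numbers $\varphi(-\be_p)$. We have $\varphi_\omega(-\be_p)=-\omega_p$
outside the first row, and
$\varphi_\omega(-\be_{1,j})=-\omega_{1,j}+c_{1,j-1}$ with $c_{1,0}=0$. These
equations can be solved uniquely for $\omega$, which proves bijectivity.

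For $p$ in the first row, $x_p$ and $\psi_p$ are linear in every chart. Hence the
stated signs imply linearity in the chart $\cC$. Conversely, let $p=q^+$ be
unmarked. Then $\varphi_\omega(\hat\be_q)+\varphi_\omega(-\hat\be_q)=-c_p$, while
$\hat\be_q+_{\cC}(-\hat\be_q)$ is $-\be_p$ for $p\in\cC$ and $0$ otherwise.
Linearity forces $c_p=\omega_p$ in the first case and $c_p=0$ in the second.
\end{proof}

\subsection{Points giving valuations}

Let $\val\colon\Bbbk^\times\to\Z$ and $w=\val\varepsilon$ be as before. Define a
function on $R$ by
\[
\mathfrak v_\omega\Bigl(\sum_xk_x\theta_x\Bigr)
=\min_x\bigl(\val k_x+\varphi_\omega(x)\bigr).
\]

\begin{thm}\label{t:points}
The function $\mathfrak v_\omega$ is a valuation if and only if
\begin{equation}\label{eq:cone}
w+\omega_{p^\downarrow}-s_p\geq c_{p'}+c_{p''}
\end{equation}
for every $p\in\Pi^\circ$ outside the first row.
\end{thm}

\begin{proof}
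Embed $R$ in $\Bbbk[y][\tau_1,\ldots,\tau_n]$, where $\tau_m$ records the degree
of $\cL_m$. Extend $\val$ monomially by $\val\tau_m=\sum_{i>m}\sum_js_{i,j}$. This
cancels the last term of \eqref{eq:valb}.

Suppose first that all the inequalities \eqref{eq:cone} are strict, and that $1$
and the $\omega_p$ are linearly independent over $\mathbb Q$. Proposition
\ref{p:leading} gives $\val\theta_x=\varphi_\omega(x)$. In a fixed degree these
numbers are distinct modulo $\Z$, so $\mathfrak v_\omega=\val$ on $R$. On a fixed
nonzero element of $R$, both sides are continuous in $\omega$. Any solution of
\eqref{eq:cone} becomes strict on adding $t(4^{-r(p)})_p$ with $t>0$, so it is a
limit of solutions of the kind just considered. Hence $\mathfrak v_\omega=\val$
for every solution.

For the converse, let $p=(i,j)$ with $i\geq2$. Denote by $[k,k']$ the determinant
of the column $(0,\ldots,0,k,k')$ of height $i$. For $k'=n+2-i$, let $[k,k']$ mean
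the determinant of the column $(0,\ldots,0,k)$ of height $i-1$. We claim that
\begin{equation}\label{eq:four}
\begin{split}
[j-1,j+1]\,[j,j]={}&\bigl([j-1,j-1]+[j-1,j]\bigr)\,[j,j+1]\\
&-\varepsilon\,[j-1,j-1]\,[j+1,j+1].
\end{split}
\end{equation}
Evaluate the four forms $h_{i-1,j-1},g_{i,j-1},g_{i,j},h_{i,j+1}$ on the pair
$(v_{i-1},v_i)$ to obtain four vectors in the plane. Here the first form is
replaced by $z_{i-1}$ if $j=1$, and the last vector is replaced by $(0,1)$ if $p'$
is marked. In view of $g_{i,k}=g_{i,k-1}+h_{i,k}$ and
$h_{i-1,k}=\varepsilon^{-k}g_{i,k-1}$, the Pl\"ucker relation for these vectors is
\eqref{eq:four} multiplied by $\varepsilon^j$.

The three products on the right of \eqref{eq:four} are distinct basis elements.
If $\mathfrak v_\omega$ is multiplicative, the value of the last term is therefore
at least the sum of the values of the two factors on the left. By
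\eqref{eq:valb}, the difference is
\[
\val\Bigl(\varepsilon\cdot\frac{y_{i-1,j+1}}{y_{i-1,j}}\cdot
\frac{S_{i,j-1}}{S_{i,j}}\cdot\frac{S_{i,j+1}}{y_{i,j+1}}\Bigr)
=w+\omega_{p^\downarrow}-c_{p''}-s_p-c_{p'},
\]
where the last fraction is omitted if $p'$ is marked. This gives
\eqref{eq:cone}.
\end{proof}

\begin{cor}
If $w>0$, the region \eqref{eq:cone} meets the interior of every cone
$\Sp_\R(\cM,\cC)$. If $w=0$, it meets the interior of $\Sp_\R(\cM,\cC)$ if and
only if $p^\downarrow\in\cC$ for all $p=(i,j)\in\cC$ with $i\geq3$.
\end{cor}

\begin{proof}
For $w>0$ the region is a neighborhood of $0$. Let $w=0$. If $\omega_p>0$, then
\eqref{eq:cone} forces $\omega_{p^\downarrow}\geq0$, which proves necessity. For
sufficiency, take $\omega_p=4^{-r(p)}$ on $\cC$ and on the first row, and
$\omega_p=-4^{r(p)}$ elsewhere.
\end{proof}

\subsection{Degenerations to detropicalizations}

The detropicalization of $\cM$ constructed in \cite[Section 5]{FH2} is
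\[
\mathcal A=\Bbbk[X_q,Y_q\mid q\in\Pi^\circ]\big/
\bigl(X_qY_q-1-X_{(q^+)^-}Y_{q^+}\mid q\in\Pi^\circ\bigr).
\]
Here $Y_{q^+}=0$ if $q^+$ is marked, and $X_{(q^+)^-}=1$ if $(q^+)^-\notin\Pi$.
Its convex adapted basis consists of the monomials
$\prod_qX_q^{[k_q]_+}Y_q^{[-k_q]_+}$, indexed by $\sum_qk_q\hat\be_q\in\cM$. Let
$\lambda$ be a marking with $\lambda_{m+1}-\lambda_m\geq2$ for all $m$, and let
$\mathbf u\in\Gamma_\lambda$ be a strictly increasing function of the rank. The
variety $X_{\mathcal A}(\widehat\Delta)$ of \cite{FH2} is the projective spectrum
of the graded algebra whose degree $k$ part is spanned by the basis elements
indexed by $\Gamma_{k\lambda}-k\mathbf u$.

\begin{thm}\label{t:family}
Regard $\varepsilon$ as a variable. The $\Bbbk[\varepsilon]$-span of the
$\theta_x$ is a graded algebra, free with basis $\{\theta_x\}$. Its fiber at each
$\varepsilon\in\Bbbk^\times$ is $R$, and its fiber at $0$ is isomorphic to the
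semigroup algebra $\Bbbk[\Gamma]$. For $\lambda$ as above, the part of the fiber at
$0$ in the degrees $k\lambda$, $k\geq0$, is the graded algebra of
$X_{\mathcal A}(\widehat\Delta)$, and the $\theta_x$ specialize to its convex
adapted basis.
\end{thm}

\begin{proof}
We have $\theta_x\in\Bbbk[\varepsilon^{\pm1}][y]$ and $b_x\in\Bbbk[y]$. Apply
Proposition \ref{p:leading} over $\Bbbk(\varepsilon)$, with the
$\varepsilon$-adic valuation and $\omega=0$. It gives
$\theta_x\in b_x+\varepsilon\Bbbk[\varepsilon][y]$. In each degree the $\theta_x$
remain linearly independent modulo every prime of $\Bbbk[\varepsilon]$. For the
prime $(\varepsilon)$ this follows from \eqref{eq:valb} with generic $\omega$, and
for the others it follows from Theorem \ref{t:main}. That theorem also expands
$\theta_x\theta_{x'}$ in the basis with coefficients in $\Bbbk(\varepsilon)$. A
pole of a coefficient would produce a linear dependence modulo a prime. So the
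span is an algebra, with fiber $R$ at each $\varepsilon\in\Bbbk^\times$.

The functions $T_{i,j}=S_{i,j}/S_{i,j-1}$ are algebraically independent, and
$y_{i,j}=S_{i,j}(1-T_{i,j}^{-1})$. For $x\in\Z^\Pi$, put
\[
P_x=\prod_{p\in\Pi^\circ}T_p^{x_p}(1-T_p^{-1})^{\psi_p(x)}.
\]
By \eqref{eq:corner}, $b_x=P_x\prod_{i,j}T_{i,j}^{-\lambda_i(x)}$. The last factor
is a character of the grading, so we may replace $b_x$ by $P_x$. For
$x\in\Gamma_\mu$, the exponents occurring in $P_x$ are of the form
$x-\sum_pk_p\be_p$ with $0\leq k_p\leq\psi_p(x)$, and these lie in $\Gamma_\mu$.
By triangularity, the $P_x$ and the monomials $T^x$ with $x\in\Gamma_\mu$ have the
same span. Thus the fiber at $0$ is $\Bbbk[\Gamma]$.

If $p=q^+$ is unmarked, then \eqref{eq:bend} gives
\[
P_{\hat\be_q}P_{-\hat\be_q}=(1-T_p^{-1})^{-1}=1+P_{-\be_p}
=1+P_{\hat\be_{p^-}}P_{-\hat\be_p}.
\]
If $q^+$ is marked, the left-hand side is $1$. So $X_q\mapsto P_{\hat\be_q}$ and
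$Y_q\mapsto P_{-\hat\be_q}$ define a homomorphism $\mathcal A\to\Bbbk(T)$. Since
the $\psi_p$ are linear on orthants, it sends the basis element indexed by
$x\in\cM$ to $P_x$. It is injective, because the $P_x$ have distinct highest terms
$T^x$. The identity $P_x=P_{x-k\mathbf u}P_{\mathbf u}^k$ for
$x\in\Gamma_{k\lambda}$ now gives the last assertion.
\end{proof}

\section{Case of the full family of charts}

In this section the basis and the valuations are arbitrary. Let $n\geq3$, and put
\[
p=(3,1),\qquad p'=(3,2),\qquad p''=(2,1),\qquad q=p^\downarrow=(2,2).
\]

\begin{thm}\label{t:obstruction}
The flag variety does not realize the family
$\mathcal F=\{\emptyset,\{p\},\{q\},\{p,q\}\}$.
\end{thm}

Assume that $\{\beta_x\}$ and $\{\nu_{\cC}\}$ form a realization. The elements
$p,p',p'',q$ give a locus of ordinary double points on the Gelfand--Tsetlin toric
variety. We show that a non-Cartier divisor class along this locus lifts to all
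orders in the degeneration, and that this contradicts the smoothness of $\Fl$.

\subsection{Weights and a Rees algebra}

For each $\cC\in\mathcal F$, the element $\beta_{x+_{\cC}x'}$ occurs in the
expansion of $\beta_x\beta_{x'}$. Every other term has larger value under
$\nu_{\cC}$. Since all $\phi_{\cC}$ are additive along standard decompositions, we
may replace $\beta_x$ by the product of the $\beta_{x^a}$ over its standard
decomposition. We do so from now on.

\begin{lem}\label{l:weights}
There exist $\kappa^0,\kappa^1\in\Z^{\Pi^\circ}$ with
\begin{equation}\label{eq:signs}
\kappa^0_p<0,\qquad\kappa^0_q<0,\qquad\kappa^1_q<0,\qquad A:=\kappa^1_p>0,
\end{equation}
such that $w_0=\langle\kappa^0,\phi_\emptyset\rangle$ and
$w_1=\langle\kappa^1,\phi_{\{p\}}\rangle$ have the following property. If
$\beta_{x''}$ occurs in $\beta_x\beta_{x'}$, then
$w_s(x'')\geq w_s(x)+w_s(x')$ for $s=0,1$, and for $s=0$ equality holds only if
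$x''=x+x'$.
\end{lem}

\begin{proof}
For $o\in\{p,q\}$, consider the patterns $x=2r+\be_{o'}$ and $x'=2r+\be_{o''}$,
where $r$ is the rank function. For $\cC\in\mathcal F$, the sum $x+_{\cC}x'$ is
$x+x'-\be_o$ if $o\in\cC$, and $x+x'$ otherwise. So both of these indices occur in
$\beta_x\beta_{x'}$, and their transfers differ by $\be_o$ in each of the four
charts. Hence, in the order belonging to $\nu_{\cC}$, we have $\be_o>0$ if
$o\in\cC$ and $\be_o<0$ if $o\notin\cC$.

Let $\cC$ be $\emptyset$ or $\{p\}$. A finite set of positive elements of a totally
ordered lattice admits an integral linear functional which is positive on it. We
can thus choose the signs \eqref{eq:signs} and arrange that, in each of the
finitely many products $\beta_{x^a}\beta_{x^{a'}}$, all terms other than the one
indexed by $x^a+_{\cC}x^{a'}$ have strictly larger weight.

Now straighten an arbitrary monomial in the $\beta_{x^a}$ by repeatedly expanding
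a product of two factors whose supports are not nested. The pattern
$x^a+_{\cC}x^{a'}$ has the same support as $x^a+x^{a'}$. Thus the term of unchanged
weight has a factor supported on the union of the two supports, and the decreasing
list of support sizes increases lexicographically. In all other terms the weight
increases. There are finitely many monomials in each degree, so the process
terminates. Only the term obtained by always taking $+_{\cC}$ keeps its weight,
which proves the lemma.
\end{proof}

By the lemma,
\[
\cR=\bigoplus_{x\in\Gamma}\Bbbk[t,u]\,t^{-w_0(x)}u^{-w_1(x)}\beta_x
\subseteq R[t^{\pm1},u^{\pm1}]
\]
is a subalgebra. It is graded by the marking and by the degrees in $t$ and $u$. We
call this the \emph{coarse grading}. The ring $B=\cR/t\cR$ has a basis given by
the classes of $t^{-w_0(x)}u^j\beta_x$, where $(x,j)$ lies in the finitely
generated semigroup
\[
\Sigma=\{(x,j)\in\Gamma\times\Z\mid j\geq-w_1(x)\}.
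\]
The product of two basis elements is a nonzero multiple of the one indexed by the
sum. After rescaling, we therefore have $B=\Bbbk[\Sigma]$: indeed, inverting all
basis elements gives a Laurent polynomial ring. The \emph{fine degree} $(x,j)$
corresponds to the coarse degree
\begin{equation}\label{eq:coarse}
(\lambda(x),\,-w_0(x),\,j).
\end{equation}
The graded Nakayama lemma, applied for each marking, shows that $\cR$ is finitely
generated.

\subsection{Local models}

Let $Q=\{p,p',p'',q\}$, and let $E$ be the set of edges of the Hasse diagram of
$\Pi$ which contain neither $p$ nor $q$. For $e\in E$, let $e(x)$ be the value of
$x$ at the upper end of $e$ minus its value at the lower end.

When $Q$ is contracted to a point, the edges in $E$ remain distinct cover
relations, and no other edge is identified with one of them. To see this, note
that the elements outside $Q$ lying above an element of $Q$ are those with
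$i\geq4$ and $j\leq2$, and those lying below an element of $Q$ are the remaining
ones with $i\leq3$. No edge joins these two sets. The edges of $E$ meeting $Q$
join $(1,1)$ to $p''$ and, if $n\geq4$, join $(3,3)$ and $(4,2)$ to $p'$; for them
the assertion is immediate.

Consequently there is a pattern $x^0$ which is constant on exactly the four edges
inside $Q$. For each $e\in E$ there is also a pattern $x^e$ which is constant on
exactly these four edges and $e$. Let $B_0$ and $B_e$ be the localizations of $B$
at the monomials $(x,-w_1(x))$ with $x=x^0$ and $x=x^e$, respectively. The marking
of $x^0$ is strictly increasing.

The function $w_1(x)+A\max\{x_{p'},x_{p''}\}$ is linear. The semigroup of $B_e$ is
defined by the five edge inequalities and by $j\geq-w_1(x)$. It follows that
\[
B_e=\Bbbk[\Lambda_e][u,X,Y,Z,W,T]/(XY-u^AZW),\qquad B_0=B_e[T^{-1}].
\]
Here $\Lambda_e$ is the kernel of the surjection
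\[
\{x\in\Z^\Pi\mid x_{1,n+1}=0\}\to\Z^4,\qquad
x\mapsto(x_{p'}-x_q,\ x_{p''}-x_q,\ x_p-x_q,\ e(x)).
\]
The elements of $\Lambda_e$ and $X,Y,Z,W,T$ are monomials of the form
$(x,-w_1(x))$, and the last five lie over
\[
(1,0,1,0),\quad(0,1,1,0),\quad(0,0,1,0),\quad(1,1,1,0),\quad(0,0,0,1).
\]
We take $x=\be_p$ for $Z$ and $x=-\be_q$ for $W$, and we choose $X,Y$ so that the
displayed relation holds.

Let $J\subset B$ be the ideal spanned by the monomials with $x_{p'}>x_q$. Its
localizations $J_e$ and $J_0$ are generated by $X$ and $W$.

\begin{lem}\label{l:ext}
We have $\Ext^1_{B_e}(J_e,J_e)=0$ and
$\Ext^2_{B_e}(J_e,J_e)\simeq B_e/(X,Y,W,u^AZ)$, with a generator of fine degree
$-\deg(XY)$. The same holds over $B_0$.
\end{lem}

\begin{proof}
Put $G=u^AZ$. The module $J_e=(X,W)$ is maximal Cohen--Macaulay, with the periodic
resolution given by a matrix factorization of $XY-GW$ \cite{Eis}. Its syzygies are
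$\rho_1=(W,-X)$ and $\rho_2=(Y,-G)$, subject to $Y\rho_1=W\rho_2$ and
$G\rho_1=X\rho_2$. As $B_e$ is Gorenstein, $\Ext^k(J_e,B_e)=0$ for $k>0$. The
elements $Y,G$ form a regular sequence in the domain $B_e/J_e$.

Thus $\Hom(J_e,B_e/J_e)$ is generated by $(X,W)\mapsto(G,Y)$, which lifts to
multiplication by $Y/W$ in $\Hom(J_e,B_e)$. This proves the first assertion.
Furthermore $\Ext^2(J_e,J_e)=\Ext^1(J_e,B_e/J_e)$. A cocycle vanishes on $\rho_1$
and is arbitrary on $\rho_2$, and the coboundaries are those whose value on
$\rho_2$ lies in $(Y,G)$. Since $\deg\rho_2=\deg(XY)$, the second assertion
follows.
\end{proof}

In particular, $\Ext^2_{B_e}(J_e,J_e)$ embeds in $\Ext^2_{B_0}(J_0,J_0)$.

\begin{lem}\label{l:vanish}
An element of $\Ext^2_{B_0}(J_0,J_0)$ which lies in $\Ext^2_{B_e}(J_e,J_e)$ for
every $e\in E$, and which has coarse degree $(0,-N,0)$ with $N>0$, is zero.
\end{lem}

\begin{proof}
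Suppose that it has a nonzero component of fine degree $(\delta,j)$. The function
$w_1$ is linear on $\{x_{p'}=x_{p''}\}$. By Lemma \ref{l:ext}, there are integers
$k,m\geq0$, the exponents of $Z$ and $u$, such that
\[
\delta_{p''}=\delta_{p'},\qquad\delta_q=\delta_{p'}+1,\qquad
\delta_p=\delta_{p'}+k-1,\qquad j=m-A-w_1(\delta).
\]
Moreover $e(\delta)\geq0$ for every $e\in E$, this number being the exponent of
$T$. By \eqref{eq:coarse}, $\delta$ vanishes on the marked elements,
$w_0(\delta)=N$, and $j=0$.

Consider an element of $\Pi$ other than $p,q,p'',(1,1),(1,2)$. It lies on a chain
which starts at the marked element of its row, follows that row, and then
increases the row index until it reaches a marked element. All edges of this chain
belong to $E$, so $\delta$ vanishes along it. In particular
$\delta_{p''}=\delta_{p'}=0$. The chain along the first row up to $p''$ then gives
$\delta_{1,1}=\delta_{1,2}=0$. Hence $\delta=\be_q+(k-1)\be_p$.

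Now $0\leq m=A+w_1(\delta)=\kappa^1_q+kA$, so $k\geq1$ by \eqref{eq:signs}. But
then $N=\kappa^0_q+(k-1)\kappa^0_p<0$, a contradiction.
\end{proof}

\subsection{Proof of the obstruction}

We use two standard results. First, let $D$ be a flat
$\Bbbk[t]/(t^{N+1})$-algebra, and let $M$ be a $D/t^ND$-module flat over
$\Bbbk[t]/(t^N)$. The obstruction to lifting $M$ to a $D$-module flat over
$\Bbbk[t]/(t^{N+1})$ lies in $\Ext^2_{D/tD}(M/tM,M/tM)\otimes\Bbbk t^N$. If it
vanishes, the lifts form a torsor under the corresponding $\Ext^1$
\cite[IV.3.1.5]{Ill}. The obstruction is compatible with localization, and for
graded data it has degree zero and governs graded lifts. Second, a Noetherian
local complete intersection of dimension at least $4$ with an isolated singularity
is factorial \cite[XI.3.14]{SGA2}.

\begin{proof}[Proof of Theorem \ref{t:obstruction}]
The ring $\cR/t^N\cR$ induces flat deformations of all $B_e$ and of $B_0$. We claim
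that every $J_e$ has graded lifts to all orders. Suppose that lifts modulo $t^N$
have been chosen. Since $\Ext^1_{B_0}(J_0,J_0)=0$, their localizations are
isomorphic as lifts of $J_0$. So the obstructions to the next step all have the
same image in $\Ext^2_{B_0}(J_0,J_0)$. After the factor $t^N$ is removed, this
image has coarse degree $(0,-N,0)$. It vanishes by Lemma \ref{l:vanish}, and hence
so does every obstruction. This proves the claim.

Let $O$ be the local ring of $\cR$ at the prime corresponding to
$(X,Y,Z,W)\subset B_0$. The element $u$ is a unit in $O$, and $O/tO$ is a
three-dimensional ordinary double point. So $O$ is a complete intersection of
dimension $4$, regular at all nonmaximal primes containing $t$. The ring
$O[t^{-1}]$ is a localization of $R[\beta_{x^0}^{-1}][t^{\pm1},u^{\pm1}]$. Since
$\cL_{\lambda(x^0)}$ is ample, $R[\beta_{x^0}^{-1}]$ is the coordinate ring of a
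torus bundle over an open subset of $\Fl$, and it is regular. Thus $O$ has an
isolated singularity. As $O$ is excellent, so does its completion $\widehat O$,
which is therefore factorial.

The compatible lifts of $J_0$ give a finitely generated $\widehat O$-module $M$ on
which $t$ is a nonzerodivisor, with $M/tM\simeq(X,W)\subset\widehat O/t\widehat O$.
Then $M$ is maximal Cohen--Macaulay of rank one. It is thus reflexive, and free by
factoriality. But $(X,W)$ is not principal, a contradiction.
\end{proof}

\begin{cor}\label{c:all}
The flag variety realizes the family of all charts if and only if $n\leq2$.
\end{cor}

\begin{proof}
For $n\geq3$, apply Theorem \ref{t:obstruction}. If two charts differ only in the
first row, their transfer maps differ by a linear automorphism of
$\Z^{\Pi^\circ}$, so a valuation realizing one yields a valuation realizing the
other. For $n\leq2$, every chart differs in this way from $\emptyset$ or from
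$\Pi^\circ$. These two are realized together by Theorem \ref{t:main}.
\end{proof}

\begin{rem}
By Theorem \ref{t:main}, the three charts $\emptyset,\{q\},\{p,q\}$ are realized
together, and so is each of the four edges of the square $\mathcal F$. The
obstruction concerns only their compatibility with a single basis.
\end{rem}

\end{document}
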